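\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{thm-restate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\LB}{\texttt{Universal-LB}}
\newcommand{\Runtime}{\texttt{Runtime}}

\title{Near-Tight Bounds for Convex Hulls in Every Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fredman proved in 1976 that counting outputs gives the right lower bound for sorting on \emph{every} set of inputs: if the sorted order is one of $N$ known permutations, then $\log N+2n$ comparisons suffice to find it.

Recently, van der Hoog, Rotenberg, and Rutschmann applied this counting bound to Pareto fronts and planar convex hulls, where the output includes a witness for every point that is not extreme. They showed that the bound is attained on one family of input sets, or \emph{universes}, built from a point set and a collection of sorted regions.

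We treat all universes at once. Suppose that $N$ outputs suffice to answer every input of a universe. We show that $O(n+\log N)$ comparisons compute the Pareto front in any fixed dimension, and that $O(n\log^* n+\log N)$ constant-degree tests compute the planar convex hull. The factor $\log^* n$ disappears if the hull has at most $n/\log^{(c)}n$ vertices for a constant $c$. It follows that a single deterministic algorithm is instance-optimal in its number of tests, up to the same additive term and the length of the competing program. As in Fredman's theorem, we count only the tests on the input, and not the time needed to choose them.
\end{abstract}

\section{Introduction}

A \emph{beyond-worst-case} guarantee singles out a set of inputs, called a \emph{universe}, and compares an algorithm to the best algorithm designed for that set. For planar convex hulls, optimal algorithms are known when the universe fixes:
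\begin{itemize}[noitemsep]
\item the number of hull vertices~\cite{KS86};
\item the point set, but not its order in the input array~\cite{ABC17,HRR25a};
\item the point set and disjoint triangles, within each of which the points arrive sorted~\cite{EGIT25,HRR25b}.
\end{itemize}

The last of these results, by van der Hoog, Rotenberg, and Rutschmann~\cite{HRR25b}, is our starting point. They require the algorithm to name, for every interior point, a triangle of input points that contains it. Their lower bound then counts how many different outputs an algorithm must be able to produce. They also point out that there is no canonical choice of universes. Different choices can be incomparable, and the algorithm of Eppstein, Goodrich, Illickan, and To~\cite{EGIT25}, which they prove optimal for one choice, fails for another. This leaves two basic questions. Is counting outputs the right lower bound for \emph{every} universe? And can one algorithm attain it for all natural universes simultaneously?

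\subparagraph{Sorting in every universe.}
For sorting, the answer is classical. Fredman~\cite{Fredman76} sorts with $\log N+2n$ comparisons whenever the sorted order belongs to a known set of $N$ permutations, and a similar bound holds for distributions over permutations~\cite{MY16}. His algorithm may need exponential time to choose its comparisons. It nevertheless identified the target for decades of work on efficient algorithms, for example for sorting under partial information~\cite{KK95,Rutschmann26}.

\subparagraph{Prior knowledge in geometry.}
We know of no comparable theorem for convex hulls. If the points are drawn \emph{independently}, then the self-improving algorithms of Clarkson, Mulzer, and Seshadhri~\cite{CMS14} are optimal up to an additive $O(n)$ for planar Pareto fronts and $O(n\log\log n)$ for hulls. Optimal bounds are also known for Pareto fronts of points confined to given regions~\cite{BBEHRR26}. Chan and Zheng~\cite{CZ22} brought Fredman's technique to geometry, but their potential counts entire sign patterns of the input, which can be far more numerous than the outputs.

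Without witnesses, the analogue of Fredman's theorem is false. Suppose that all hull vertices but one appear in sorted order. Then there are only $2^{O(n)}$ possible hulls, but Aghamolaei et al.~\cite{Promise26} show that $\Omega(n\log n)$ comparisons are needed.

\subparagraph{Contribution.}
We prove that with witnesses the counting bound is tight for every universe. This holds up to a constant factor for Pareto fronts, and up to a further additive $O(n\log^* n)$ for planar convex hulls. Our results have two limitations. We do not know whether the factor $\log^* n$ can be removed when the hull is large. And like Fredman's algorithm, ours use exponential time for bookkeeping, so they do not replace the running-time bounds of~\cite{ABC17,HRR25b}.

To see the difficulty, consider the following universe. Exactly $n/\log n$ points are hull vertices, at unknown positions in the array and in unknown order. For every array position we are told three ranks along the hull. If the point at that position is not a vertex, then the vertices of these ranks enclose it. This universe needs at most $2^n$ outputs. Fredman would insert the points one by one and let every comparison refute a constant fraction of the candidate outputs. But an output says little about how two interior points compare, and we do not know which points are interior. Nor can we check a witness before we have found its corners. Our result gives $O(n)$ tests for this universe.

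Our approach is to locate each point only roughly, and to enclose groups of points in triangles. We look at a group again only when its triangle provably sticks out of the hull. We show that, apart from a controlled amount of waste, this happens only to points that have been located less precisely than the true output allows. Locating such a point more precisely always makes the true output more likely.

We borrow several ideas. Weighted search among candidate outputs is Fredman's, and our weight updates resemble those for ``specialists'' in online learning~\cite{FSSW97}. Refining only what can affect the hull is the principle behind algorithms for imprecise points~\cite{BHKR05}. We also use bridges and pruning by median slopes~\cite{KS86,CSY97}, a standard way to split intervals~\cite{Yao82}, and a prior over programs in the style of Levin~\cite{Levin73}.

\section{Priors, Optimality and Theorems}

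\subparagraph{Model of computation.}
The input is an array $I$ of $n$ points. No two points agree in any coordinate and, for convex hulls, no three are collinear. Outputs are lists of indices, as in~\cite{HRR25b}. For the \emph{convex hull}, an output lists the vertices clockwise from the leftmost one, and gives for every other point three input points that enclose it. For the \emph{Pareto front} in $\mathbb R^d$, an output lists the maximal points sorted along each coordinate, and gives for every other point a point that dominates it. For $d=2$ this is the output of~\cite{HRR25b}. An input can have many \emph{valid} outputs.

A \emph{test} evaluates the sign of a constant-degree polynomial in the coordinates of $O(1)$ input points. Our Pareto front algorithm only compares coordinates. An algorithm must be correct on all inputs, and its cost is the number of tests. Logarithms are binary, and $\log^{(c)}$ is the $c$-fold iterated logarithm.

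\subparagraph{Priors and universes.}
A \emph{prior} $\mu$ is a probability distribution on the finitely many possible outputs. We write $\mu(I)$ for the total probability of the outputs that are valid for $I$.

A \emph{universe} $\cU$ is any set of inputs of size $n$. Let $N(\cU)$ be the least number of outputs such that one of them is valid for each $I\in\cU$. Let $\LB(\cU)$ be the minimum, over all algorithms, of the maximum cost on an input in $\cU$. The lower bounds in~\cite{HRR25b} are estimates of $n+\log N(\cU)$ for particular universes.

\subsection{Our results}

\subparagraph{Pareto front.} We start with the simpler problem, where we lose only a constant factor.

\begin{restatable}{theorem}{paretothm}\label{thm:pareto}
Fix $d$. For every $n$ and every prior $\mu$, there is a deterministic algorithm that computes the Pareto front of any input $I$ in $\mathbb R^d$, with witnesses, using $O(n+\log\frac1{\mu(I)})$ comparisons.
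\end{restatable}

\subparagraph{Convex hull.} The following is our main result.

\begin{restatable}{theorem}{hullthm}\label{thm:hull}
For every $n$ and every prior $\mu$, there is a deterministic algorithm that computes the convex hull of any planar input $I$, with witnesses, using $O(n\log^*n+\log\frac1{\mu(I)})$ tests. For every constant $c$, it uses $O(n+\log\frac1{\mu(I)})$ tests if the hull has at most $n/\log^{(c)}n$ vertices.
\end{restatable}

\subparagraph{Implications.}
Choosing the prior suitably answers the two questions from the introduction.

\begin{restatable}{theorem}{universethm}\label{thm:universe}
Let $\cU$ be any universe. For Pareto fronts, $\LB(\cU)\in\Theta(n+\log N(\cU))$. For convex hulls, $\LB(\cU)$ lies in $\Omega(n+\log N(\cU))$ and in $O(n\log^*n+\log N(\cU))$. For any collection of at most $2^n$ universes, one algorithm attains these upper bounds on all of them.
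\end{restatable}

\begin{restatable}{theorem}{instancethm}\label{thm:instance}
The following hold for convex hulls, and with $n$ in place of $n\log^*n$ for Pareto fronts.
\begin{enumerate}[(i),noitemsep]
\item Let $\cA$ be a randomized algorithm that may ask arbitrary questions with three possible answers, and that asks $q(I)$ questions in expectation on input $I$. Some deterministic algorithm uses $O(n\log^*n+q(I))$ tests on every input $I$.
\item There is a single program that uses $O(n\log^*n+|\cA|+\Runtime(\cA,I))$ tests on every input $I$, for every Real RAM program $\cA$ of $|\cA|$ bits that solves $I$.
\end{enumerate}
\end{restatable}

Part (i) gives near-optimal expected cost under every input distribution, however correlated. In part (ii) the hidden constant does not depend on $\cA$. Strict instance optimality is impossible, since a competitor can have the answer built in~\cite{ABC17}. Part (ii) says that, for the number of tests and up to the additive term, this is the only obstacle.

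\subsection{Sorting}\label{sec:axis}

We first describe the only way in which our algorithms use the prior, and illustrate it on sorting. We maintain a finite set of \emph{experts}, with nonnegative weights that sum to at most $1$. An expert is a guess about the input. Each application specifies the initial experts and which of them are \emph{correct}. The algorithm does not know which are correct.

\begin{definition}
An \emph{axis} consists of a set $X$ of input points, one of the coordinates, and an interval that contains this coordinate of every point in $X$. Its \emph{size} is $|X|$. \emph{Boundaries} cut the interval into \emph{slabs}, closed on the left and open on the right. Initially there is one slab. Every $p\in X$ has an interval $J_p$, which is a union of slabs known to contain $p$. Initially $J_p$ is the whole axis.
\end{definition}

For each axis, an expert names an ordered list of points of $X$, its \emph{anchors}. For each $p\in X$ it names at most two anchors as the \emph{references} of $p$. It also places every anchor in a slab. A correct expert always lists its anchors in their true order along the axis. An axis supports two operations.

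\subparagraph{Splitting a slab.}
The algorithm may cut a slab in two at a point of that slab, at most $|X|$ times in total. An expert that places $g$ anchors in the slab is then replaced by $g+1$ copies. Copy $j\in\{0,\dots,g\}$ places the first $j$ of these anchors on the left and the others on the right. It receives the fraction
\[
\frac{1}{4\,(1+\min\{j,g-j\})^2}
\]
of the weight. These fractions sum to less than $1$. We identify a correct expert with its one copy that places all anchors truthfully.

\subparagraph{Touching a point.}
An expert is \emph{active} on $p$ if it places a reference of $p$ in a slab of $J_p$. Let $w$ be the total weight of these experts. The \emph{load} of a slab of $J_p$ is the total weight of the experts that place a reference of $p$ in it. The loads sum to at most $2w$.

To \emph{touch} $p$, cut $J_p$ from left to right into maximal pieces of load at most $w/4$, where a slab of larger load forms its own piece. Two adjacent pieces have load more than $w/4$ together, so there are fewer than $16$ pieces. With $O(1)$ comparisons, find the piece that contains $p$ and make it the new $J_p$. There are two cases.
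\begin{itemize}[noitemsep]
\item If the piece is a single slab, then $p$ is \emph{finished}. It is never touched again on this axis.
\item Otherwise, double the weight of each expert that is still active on $p$. Halve the weight of each expert that was active and no longer is.
\end{itemize}
In the second case, the experts that were active end up with weight at most $2\cdot\frac w4+\frac w2=w$. So the total weight stays at most $1$.

A touch of $p$ is \emph{useful} for a correct expert if, just before the touch, a reference of $p$ lies in $J_p$.

\begin{lemma}\label{lem:budget}
Consider a run in which the axes have total size at most $M$ and the correct experts have initial total weight $\omega>0$. For a correct expert $E$, let $u_E$ be the number of touches that are useful for $E$. If the run makes $T$ tests, and $T\le C(M+u_E)$ for a constant $C$ and all correct $E$, then $T\in O(M+\log\frac1\omega)$.
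\end{lemma}

\begin{proof}
Fix a correct expert $E$ and an axis of size $m$. A touch that is not useful leaves the weight of $E$ unchanged. Since $J_p$ only shrinks, the useful touches of $p$ precede all its other touches. Each of them doubles the weight of $E$, except possibly the last one, which at worst halves it. So $u$ useful touches on this axis multiply the weight by at least $2^{u-2m}$.

A split whose smaller side has $k$ anchors divides the weight by $4(1+k)^2$. For $i\ge0$, consider the splits with $2^i\le k<2^{i+1}$. Their smaller sides are pairwise disjoint, because any later split inside such a side has a smaller side of fewer than $2^i$ anchors. So there are at most $m/2^i$ such splits. As there are at most $m$ splits, together they divide the weight by at most
\[
4^m\prod_{i\ge0}2^{2(i+1)m/2^i}=2^{O(m)}.
\]

Over all axes, the weight of $E$ is multiplied by at least $2^{u_E-O(M)}\ge 2^{T/C-O(M)}$. Summing over the correct experts gives $\omega\cdot2^{T/C-O(M)}\le1$.
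\end{proof}

To sort, take one expert per permutation, weighted by the prior. Every point is an anchor and its own reference. Touch each point until it is finished, and then split its slab at that point. All touches are useful, so Lemma~\ref{lem:budget} recovers Fredman's bound up to a constant factor.

\section{Pareto Front}

By averaging $\mu$ with the uniform distribution, we may assume that $\mu(I)>0$ for all inputs.

\subparagraph{The experts.}
Each output $W$ gives an expert of weight $\mu(W)$, which is correct if $W$ is valid. For a point $p$, follow the witnesses of $W$ until they reach a point $w(p)$ that $W$ lists as maximal. We drop outputs for which this fails. If $W$ is valid, then either $p$ is maximal and $w(p)=p$, or $w(p)$ is a maximal point that dominates $p$.

We use one axis per coordinate, each containing all points. The anchors of $W$ are its maximal points, in the order that $W$ gives for that coordinate. The only reference of $p$ is $w(p)$. When $p$ is finished on an axis, we split its slab at $p$.

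\subparagraph{The algorithm.}
Define $b_i(p)=x_i(p)$ if $p$ is finished on axis $i$. Otherwise let $b_i(p)$ be the right end of $J_p$ on that axis, so that $b_i(p)>x_i(p)$. Each $b_i(p)$ is a boundary or $+\infty$, so we can compare these values without tests.

While some point is undecided, select an undecided point $p$ with the largest $b_1(p)$. In a tie, prefer a point that is finished on axis $1$. Then do the first of the following that applies.
\begin{enumerate}[(1),noitemsep]
\item If a reported point $q$ has $b_i(p)\le x_i(q)$ for all $i$, then $p$ is decided, with witness $q$.
\item If $p$ is finished on all axes, then $p$ is decided, and we report it as maximal.
\item Touch $p$ on every axis on which it is not finished.
\end{enumerate}

\paretothm*

\begin{proof}
The witnesses in (1) are valid. We claim that (1) applies whenever some maximal point $q\ne p$ satisfies $b_i(p)\le x_i(q)$ for all $i$. Indeed, $b_1(q)\ge x_1(q)\ge b_1(p)$. If $b_1(q)=b_1(p)$, then $q$ is finished on axis $1$ and $p$ is not. So the selection rule prefers $q$ to $p$, and $q$ must already be decided. As $q$ has no witness, it has been reported.

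In case (2) we have $b_i(p)=x_i(p)$ for all $i$, so by the claim $p$ is maximal. Reported points are boundaries on every axis, so their orders are known.

In case (3), fix a correct expert and suppose that none of the touches is useful. Then $w(p)\ne p$, so $w(p)$ dominates $p$. On an axis where $p$ is not finished, $w(p)$ lies outside $J_p$, and so $b_i(p)\le x_i(w(p))$. The same inequality holds on the other axes by domination. By the claim, (1) would have applied, which is a contradiction.

So each execution of (3) makes $O(d)$ comparisons and at least one useful touch. Lemma~\ref{lem:budget} with $M=dn$ and $\omega=\mu(I)$ applies to every prefix of the run. Hence the algorithm stops within the claimed bound.
\end{proof}

\section{Convex Hull}

For Pareto fronts, the sorted boundaries told us at no cost which point to refine next. For convex hulls, finding that point takes tests, and most of this section is about making them cheap.

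``Above'' and ``below'' are always strict. A \emph{chord} of a point $p$ is a pair of input points, one on each side of $p$, such that $p$ lies below the segment between them. We compute the vertices of the upper hull and a chord for every other point. A second, symmetric run handles the lower hull. An interior point lies in the convex hull of its upper and lower chords, so $O(1)$ further tests give a witness triangle. We write $U$ for the concave function whose graph is the upper hull.

\subsection{From witnesses to chords}

A \emph{sketch} consists of a list $V$ of indices and, for every other index, a pair of indices in $V$. It is \emph{correct} for $I$ if $V$ lists the upper hull from left to right and each pair is a chord of its point. Witness triangles may use interior points, even cyclically, so an output does not directly give a sketch.

\begin{lemma}\label{lem:sketch}
For every output $W$ there is a set of at most $2^{9n}$ sketches such that, whenever $W$ is valid for $I$, one of them is correct for $I$.
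\end{lemma}

\begin{proof}
We describe a procedure that makes choices without looking at $I$. Each sequence of choices gives at most one sketch. We show that if $W$ is valid, then some choices keep every pair a chord of its point. We use one fact. If some points of a set $S$ have chords in $S$, then they are not vertices of the upper hull of $S$, and so each has a chord among the remaining points of $S$.

First choose the rightmost vertex in the hull list, which determines $V$. Give each other hull vertex the pair formed by the ends of $V$. For each interior point, choose one of the three sides of its witness triangle. Let $P(p)$ denote the current pair of $p$.

Next, let $R$ be the set of indices outside $V$, and empty it as follows. By averaging, some $q\in R$ occurs in the pairs of at most two members of $R$. Remove $q$ from $R$. For each $p\in R$ with $q\in P(p)$, choose a new pair from $(P(p)\cup P(q))\setminus\{p,q\}$. This set has at most three elements, and by the fact above it contains a chord of $p$. Throughout, the pairs of $R$ lie in $V\cup R$.

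Finally, visit the removed indices in reverse order. When we visit $q$, each member of $P(q)$ is in $V$ or already has a pair in $V$. Replacing members of the second kind by their pairs gives at most four elements of $V$. They contain a chord of $q$, and we choose one of the at most six pairs.

There are at most $n\cdot 3^n\cdot 9^n\cdot 6^n\le 2^{9n}$ sequences of choices.
\end{proof}

Our experts are the pairs consisting of an output $W$ and one of its sketches, with weight $\mu(W)2^{-9n}$. An expert is correct if its sketch is. The correct experts have total weight at least $\mu(I)2^{-9n}$.

\subsection{Batches and caps}

We use two known subroutines. Selection takes a linear number of comparisons~\cite{BFPRT73}. The \emph{bridge} of a point set over a vertical line, which is the upper hull edge that crosses the line, takes a linear number of tests~\cite{KS86}.

\begin{lemma}\label{lem:caps}
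Let $B$ be a set of $b$ points. With $O(b)$ tests we can discard some of them, each with a chord, and divide the rest into $O(1)$ \emph{loose} points and $O(1)$ \emph{caps}. A cap is a set of between $2$ and $b/8$ points in the interior of a triangle $utv$. Here $u,v\in B$, we have $x(u)\le x(t)\le x(v)$, and the \emph{apex} $t$ lies above the line $uv$. For every non-vertical line $\ell$:
\begin{enumerate}[(a),noitemsep]
\item at most one cap has $t$ above $\ell$ but neither $u$ nor $v$ above $\ell$;
\item among the caps with $t$ above $\ell$, all but at most three have all their points above $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b<24$, make all points loose. Otherwise, divide $B$ by $11$ vertical lines into parts of at most $b/8$ points, and compute the bridges of $B$ over these lines. Make the endpoints of the bridges loose, as well as the leftmost and rightmost points. These are vertices of the upper hull of $B$.

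Every other point lies between two consecutive loose points $u$ and $v$. Discard it if it lies below $uv$, and otherwise put it in the cap of $u$ and $v$. If this cap is nonempty then $uv$ is not a bridge, so the cap lies within one part. Let $t$ be the intersection of two lines: that of the bridge ending at $u$, and that of the bridge starting at $v$. If $u$ is leftmost or $v$ is rightmost, use the vertical line through that point instead. Both lines support $B$, so by general position the cap lies in the interior of $utv$. A cap with only one point is turned into a loose point.

In (a), the slope of $\ell$ lies strictly between the slopes of $tv$ and $ut$, where vertical sides have slope $\mp\infty$. These open intervals of slopes are disjoint for different caps. For (b), the vertices of the upper hull of $B$ that lie above $\ell$ are consecutive. So at most two caps have exactly one of $u,v$ above $\ell$. If both are above $\ell$, then so is the whole cap. The remaining case is covered by (a).
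\end{proof}

When we create a cap, we also pair up its points, with at most one left over, and store the median slope of these pairs. This takes a linear number of tests. Apexes and slopes are defined by $O(1)$ input points, so all comparisons that we make with them are tests.

\subsection{The algorithm}

\subparagraph{Stages.}
A \emph{stage} receives two upper hull vertices and a set $X$ of $m$ points between them, which includes all upper hull vertices between them. It reports the vertices in $X$ and discards the other points with chords. The first stage receives the leftmost point, the rightmost point, and all points in between.

If $m$ is below a large constant, or if all of $X$ lies below the segment between the two vertices, then the stage finishes directly with $O(m)$ tests. Otherwise the stage is \emph{proper}.

A proper stage creates an axis on $X$ for the $x$-coordinate, which extends from one of its two vertices to the other. The anchors of an expert are the points of $V$ that lie in $X$. A point of $V$ is its own reference. The references of any other point are those members of its pair that lie in $X$.

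Let $K=\lceil\log^4m\rceil$. Whenever a slab contains $2K$ finished points, we split it into two slabs with $K$ finished points each, and record the new slab of each such point. There are at most $m/K$ splits, and they take $O(m)$ tests in total.

\subparagraph{Calls.}
A proper stage runs a recursion, whose nodes we name \emph{calls}. A call has two upper hull vertices $z^-$ and $z^+$, and its \emph{range} is $[x(z^-),x(z^+)]$. It holds a set of points other than $z^-$ and $z^+$. Each of them is \emph{floating}, loose, or in a cap. In the root call, all of $X$ is floating. We maintain three invariants.
\begin{enumerate}[label=(I\arabic*),noitemsep]
\item The call holds every upper hull vertex strictly between $z^-$ and $z^+$.
\item All floating points, loose points and apexes lie in the range.
\item Consider a point of a cap with triangle $utv$. If it lies left of $z^-$, then $(u,z^-)$ is a chord for it. If it lies right of $z^+$, then $(z^+,v)$ is a chord for it.
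\end{enumerate}
To \emph{open} a cap is to discard its points outside the range, using (I3), and to make its other points floating. For a slope $s$, define the \emph{height} of a point as $\eta_s(p)=y(p)-s\,x(p)$. A call does the following.

\begin{enumerate}
\item \textbf{Batch.} Touch, one at a time, each floating point that is not finished. Then find the slabs that meet the interior of the range by binary search, and build a balanced binary tree on them.

For each floating point $p$ that is still not finished, let $J'_p$ be the part of $J_p$ in these slabs. If $J'_p$ has several slabs, cut it at the boundary that belongs to the lowest common ancestor of its first and last slab, and keep the side that contains $p$.

Group these points by $J'_p$ into \emph{unfinished batches}. Group the finished floating points by their slab into \emph{finished batches}. In either case, we call the common interval the \emph{interval of the batch}. Apply Lemma~\ref{lem:caps} to every batch.

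\item \textbf{Stop.} Let $L$ be the number of points that the call now holds. If $L\le\log^6m$, open all caps, start a new stage on $z^-$, $z^+$ and the remaining points, and return.

\item \textbf{Choose a slope.} Pair up the loose points, and regard each such pair as a group. Each cap is also a group of pairs. Let $s$ be the weighted median of the groups' median slopes, where a group is weighted by its number of pairs.

\item \textbf{Search.} Let $z$ be a point of largest height $\eta_s$ among $z^-$, $z^+$ and the loose points. Go through the caps by decreasing height of their apex. As long as the apex is higher than $z$, open the cap, and replace $z$ by the highest new floating point if that is higher.

\item \textbf{Divide.} If $z\in\{z^-,z^+\}$, create one child with the same range and all points. Otherwise report $z$, and create children for $(z^-,z)$ and $(z,z^+)$. Send each loose or floating point to the side of $z$ on which it lies. Send each cap to the side on which its \emph{apex} lies, with ties going right.

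\item \textbf{Clean.} If a child holds more than $0.99L$ points, open all its caps and consider the pairs from Step~3 that it still holds. If $z$ is its right end, discard the right point of every such pair of slope at most $s$. If $z$ is its left end, discard the left point of every such pair of slope at least $s$. Then recurse on the children.
\end{enumerate}

\begin{lemma}\label{lem:search}
In Step~4, the final point $z$ is an upper hull vertex that maximizes $\eta_s$ on the graph of $U$ over the range. Every cap opened in Step~4 has its apex higher than this point $z$.
\end{lemma}

\begin{proof}
Let $z^*$ be a vertex that maximizes $\eta_s$ on the graph of $U$ over the range. No input point in the range is higher. By (I1), $z^*$ is $z^-$, $z^+$, a loose point, or a point in a cap.

In the last case $z^*$ lies strictly inside the range. By concavity it then maximizes $\eta_s$ over all input points, including the corners $u$ and $v$ of its cap. Since $z^*$ is in the interior of $utv$, the apex $t$ is higher than $z^*$. So this cap is opened.

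In all cases the final $z$ is as high as $z^*$. It therefore lies on the graph of $U$, and by general position it is a vertex. Now consider the moment at which some cap is opened. If $z^*$ has been seen, the apex is higher than $z^*$ by the rule of Step~4. Otherwise the cap of $z^*$ is still closed, so the current apex is at least as high as its apex, and again higher than $z^*$.
\end{proof}

\begin{lemma}\label{lem:correct}
The invariants hold in every call, and every discarded point receives a chord. Every child receives at most $0.99L$ points. Whenever Step~6 cleans a child, it discards at least $L/16$ points.
\end{lemma}

\begin{proof}
New caps consist of floating points, so they satisfy (I2) and (I3). Suppose that Step~5 creates two children. Then $z$ is strictly inside the range, so it is a highest point of the whole input. Consider a cap that is sent right, and a point $p$ of it to the left of $z$. Then $x(u)<x(p)<x(z)\le x(t)$. Neither $u$ nor $t$ is higher than $z$, as the cap was not opened. So the side $ut$ does not pass above $z$. Since $p$ lies below $ut$, it lies below $uz$. This proves (I3) for the right child, and the left child is symmetric. It also shows that no vertex is sent to the wrong child, which gives (I1). Invariant (I2) is immediate.

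In Step~6, let $z$ be the right end of the child; the other case is symmetric. Let $p$ and $q$ form a pair of slope at most $s$ with $x(p)<x(q)<x(z)$. Then $\eta_s(q)\le\eta_s(p)\le\eta_s(z)$. By general position, $(p,z)$ is a chord of $q$.

Step~3 has at least $(L-1)/3$ pairs. At least a quarter of them, and hence at least $L/13$, have slope at most $s$. Fewer than $0.01L$ of these have a member that was not sent to this child. Each of the others loses a member in Step~6, either when its cap is opened or by the rule for pairs. So at least $L/13-L/100\ge L/16$ points are discarded, and fewer than $0.99L$ remain.
\end{proof}

\subsection{Counting the tests}

Fix a proper stage on $m$ points. We do not yet count the stages that it starts.

\begin{lemma}\label{lem:few}
The recursion has depth $O(\log m)$. It has $O(m/\log^5m)$ calls and creates $O(m/\log^2m)$ batches.
\end{lemma}

\begin{proof}
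The depth follows from Lemma~\ref{lem:correct}. Calls of equal depth hold disjoint sets of points, so at most $m/\log^6m$ of them reach Step~3. This bounds the number of calls.

Suppose that the tree in Step~1 has $r$ slabs. An interval $J'_p$ is either one slab, or it runs from a slab to the boundary that belongs to one of that slab's ancestors. So the call creates $O(r\log m)$ batches. Moreover, $r$ is at most one more than the number of boundaries in the interior of the range. Calls of equal depth have ranges with disjoint interiors, and there are at most $m/K$ boundaries. So the sum of $r$ over all calls is $O(m/\log^5m+(m/K)\log m)=O(m/\log^3m)$.
\end{proof}

The next lemma is the core of the proof. It is the only place where the correct experts enter.

\begin{lemma}\label{lem:open}
Fix a correct expert, and suppose that $u_E$ touches on the axis of this stage are useful for it. Then the total size $A$ of all batches of the stage is $O(m+u_E)$.
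\end{lemma}

\begin{proof}
A point enters a batch only after it becomes floating. This happens at the start of the stage, in Step~4, or in Step~6. By Lemma~\ref{lem:correct}, Step~6 makes at most $16$ points floating per discarded point. Hence $A\le17m+D$, where $D$ is the total size of the caps opened in Step~4. We show that
\begin{equation}\label{eq:D}
D\le\tfrac38A+u_E+O(m),
\end{equation}
which implies the lemma. We may set aside three caps of every batch, as these have total size at most $\frac38A$.

Consider a cap opened in Step~4, with apex $t$. Let $\sigma$ be the line of slope $s$ through the final point $z$ of that step. By Lemma~\ref{lem:search}, $t$ lies above $\sigma$, and $U\le\sigma$ over the range of the call. By (I2), $t$ lies above the graph of $U$. Let $[l,r)$ be the interval of the cap's batch, so that $l\le x(t)\le r$.

\paragraph{Unfinished batches.}
Let $\ell$ be the line through $(l,U(l))$ and $(r,U(r))$. It depends only on the batch. By concavity $\ell\le U$ on $[l,r]$, so $t$ lies above $\ell$. By Lemma~\ref{lem:caps}(b), all but three of the opened caps of this batch have all their points above $\ell$. We set those three aside.

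Every point $p$ of the batch was touched in the call that created the batch. Suppose that this touch was not useful. Then $p$ is not its own reference, so the expert gives it a chord $(a,c)$ of upper hull vertices with $x(a)<x(p)<x(c)$. If $a\in X$, then $a$ was outside $J_p$ before the touch, and so $x(a)<l$. If $a\notin X$, then $a$ lies at or to the left of the left end of the axis, and so $x(a)\le l$. Likewise $x(c)\ge r$. The segment $ac$ does not pass above $U$ at $l$ or at $r$, so it does not pass above $\ell$ on $[l,r]$. Therefore $p$ lies below $\ell$.

So every point above $\ell$ entered its batch after a useful touch. The caps that we did not set aside contribute at most $u_E$ to $D$.

\paragraph{Finished batches, with $z$ outside $[l,r]$.}
Suppose that $x(z)<l$. Let $\lambda$ be the line through the edge of $U$ that lies immediately to the left of $l$. It depends only on the batch. Since $x(z)<l\le x(t)$, the value $l$ is in the range of the call, and so $\sigma(l)\ge U(l)=\lambda(l)$. At $x(z)$ we have $\sigma=U\le\lambda$. It follows that $\sigma\ge\lambda$ on $[l,\infty)$, so $t$ lies above $\lambda$.

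No input point lies above $\lambda$. By Lemma~\ref{lem:caps}(a), at most one cap of the batch is ever opened in this way. The case $x(z)>r$ accounts for at most one more cap. We set both aside.

\paragraph{Finished batches, with $z$ inside $[l,r]$.}
We charge these caps to the call that opens them. Its caps come from batches created by the call itself or by one of its $O(\log m)$ ancestors. Each of these calls created at most two finished batches whose closed interval contains $x(z)$, and a finished batch has fewer than $2K$ points. So the charge is $O(K\log m)=O(\log^5m)$ per call. By Lemma~\ref{lem:few}, the total is $O(m)$.

The three cases together prove~\eqref{eq:D}.
\end{proof}

\hullthm*

\begin{proof}
The algorithm is correct by Lemmas~\ref{lem:search} and~\ref{lem:correct}, whatever the prior. Fix a correct expert and a proper stage on $m$ points. We count the tests of that stage.
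\begin{itemize}[noitemsep]
\item Touching and batching take $O(A)$ tests, and so do opening caps and distributing their points.
\item Splitting slabs takes $O(m)$ tests. The binary searches take $O(\log m)$ tests per call, and $O(m)$ in total.
\item Step~6 takes $O(1)$ tests per discarded point, and $O(m)$ in total.
\item The rest of Steps~3 to~5 takes $O(\log m)$ tests for each cap and each loose point of the call, by sorting. Every batch yields $O(1)$ of these, and each is held by $O(\log m)$ calls. By Lemma~\ref{lem:few}, the total is $O(m)$.
\item The stages started in Step~2 have total size at most $m$. Checking whether they are proper, and solving those that are not, takes $O(m)$ tests.
\end{itemize}
By Lemma~\ref{lem:open}, the stage makes $O(m+u_E)$ tests, where $u_E$ counts the useful touches on its axis.

Let $M$ be $n$ plus the total size of all proper stages. We apply Lemma~\ref{lem:budget} with $\omega\ge\mu(I)2^{-9n}$, and find that the algorithm makes $O(M+\log\frac1{\mu(I)})$ tests.

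It remains to bound $M$. Let $n_0=n$ and $n_{j+1}=\log^6n_j$. A stage at nesting depth $j$ has at most $n_j$ points, and stages of equal nesting depth are disjoint. By induction, $n_j\le(64\log^{(j)}n)^6$ as long as $\log^{(j)}n\ge1$. So there are $O(\log^*n)$ nesting depths, and $M\in O(n\log^*n)$.

Finally, let the hull have $h\le n/\log^{(c)}n$ vertices. Every proper stage contains a vertex, so the proper stages at depth $j$ have total size at most $\min\{n,hn_j\}$. We have $n_{c+1}\in O(\log^{(c)}n)$, and $n_{j+1}\le n_j/2$ at every depth that has a proper stage. So the depths beyond $c$ contribute $O(n)$ together, and $M\in O(n)$.
\end{proof}

\section{A Lower Bound Based on Counting}

We now match our upper bounds with the counting bound, and derive the remaining two theorems.

\universethm*

\begin{proof}
An algorithm that makes at most $T$ tests on every input of $\cU$ produces at most $3^T$ outputs on $\cU$. Hence $T\ge\log_3N(\cU)$. This is the argument of~\cite{HRR25b}, and it applies equally to the running time of a Real RAM program.

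For $n\ge4$, every point must take part in a test. Otherwise we could move that point so that it changes from extreme to non-extreme, or conversely, without changing the output. A test involves $O(1)$ points, so $T\in\Omega(n)$.

For the upper bounds, let $\mu$ be uniform on $N(\cU)$ outputs that answer all of $\cU$. Then $\mu(I)\ge1/N(\cU)$ for all $I\in\cU$, and we apply Theorems~\ref{thm:pareto} and~\ref{thm:hull}. For at most $2^n$ universes, we use the average of their priors. This increases $\log\frac1{\mu(I)}$ by at most $n$.
\end{proof}

\instancethm*

\begin{proof}
For a ternary decision tree, give each output the sum of $3^{-k}$ over all leaves that carry it, where $k$ is the depth of the leaf. By Kraft's inequality these weights sum to at most $1$, so they can be scaled up to a prior. If the tree solves $I$ with $k$ questions, then $\mu(I)\ge3^{-k}$.

For (i), average these weights over the random choices of $\cA$. By Jensen's inequality, $\mu(I)\ge3^{-q(I)}$. Now apply Theorem~\ref{thm:pareto} or~\ref{thm:hull}.

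For (ii), note that the input affects the control flow and the output of a Real RAM program only through comparisons. So the first $n^2$ steps of a program $\cA$ form a finite ternary tree, which we can compute by following all branches. Let $\mu_\cA$ be the weights of its halting leaves. Let $\mu$ be proportional to the uniform distribution on outputs plus
\[
\sum_{|\cA|\le n^2}2^{-2|\cA|-1}\mu_\cA .
\]
This sum has total weight at most $1$, and $\mu$ is computable from $n$. If $\cA$ solves $I$, and both $|\cA|$ and $\Runtime(\cA,I)$ are at most $n^2$, then $\log\frac1{\mu(I)}\in O(1+|\cA|+\Runtime(\cA,I))$. Otherwise the uniform part already gives $\log\frac1{\mu(I)}\in O(n\log n)$, which is within the claimed bound. The program computes $\mu$ and then runs the algorithm of Theorem~\ref{thm:pareto} or~\ref{thm:hull}.
\end{proof}

\end{document}
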